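\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lex}{\mathrm{lex}}
\newcommand{\Nyl}{\mathcal{N}}

\title{A short proof of the unicity of the Nyldon factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonempty word is Nyldon if it is not a lexicographically nondecreasing product of shorter Nyldon words. Charlier, Philibert and Stipulanti proved that each finite word is a nondecreasing product of Nyldon words in exactly one way, and Garg later found a second proof. In this paper, we derive this theorem from the definition by a single induction of two paragraphs, with no preliminary lemma. The induction follows the last factor when the first letter of the word is deleted. We then recover, without the theorems of Viennot and Sch\"utzenberger, that Nyldon words form a right Lazard set and represent the primitive conjugacy classes. The same induction answers a question of Garg.
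\end{abstract}

\section{Introduction}

By the Chen-Fox-Lyndon theorem \cite{CFL,Sirsov}, each finite word is a lexicographically nonincreasing product of Lyndon words in exactly one way. The Lyndon words are therefore the nonempty words that are not nonincreasing products of shorter Lyndon words. In 2014, Grinberg \cite{Grinberg} considered the same recursion with nondecreasing products and named the resulting words \emph{Nyldon words}. He raised the following questions.
\begin{enumerate}
\item What is the number of Nyldon words of a given length?
\item Is the nondecreasing factorization of a word into Nyldon words always unique?
\item Do the Nyldon words form a system of representatives of the conjugacy classes of primitive words?
\end{enumerate}
Charlier, Philibert and Stipulanti \cite{CPS} settled all three. Their main theorem is the positive answer to the second one. Combining it with theorems of Sch\"utzenberger \cite{Schutzenberger} and Viennot \cite{Viennot}, they answered the third question and showed that the Nyldon words form a right Lazard set. Subsequent work has dealt with infinite words \cite{FHN} and with the Fibonacci and Thue-Morse words \cite{KKNIB}.

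We know of two published proofs of the main theorem. The original one has three stages \cite[Theorems 13, 14 and 16]{CPS}. First, a Nyldon word is shown to exceed all its Nyldon proper suffixes. This is an induction in which one picks a longest counterexample, factorizes three auxiliary words and locates a factor straddling a given position. A second straddling argument then identifies the last factor of any factorization with the longest Nyldon suffix, and another induction gives unicity. The proof of Garg \cite[Section 3]{Garg} establishes three lemmas on factorizations that respect a decomposition into blocks, and deduces that Melan\c{c}on's contraction algorithm \cite{Melancon} produces the only possible factorization. The theorem can also be extracted from the general theory of Lazard sets. The mirror image of a construction in \cite[Section 2.2]{PR} attaches a right Lazard set to the lexicographic order. This set is a complete factorization of the free monoid by \cite{Viennot}, so it obeys Grinberg's recursion.

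The proof given here needs no extremal counterexample, straddling factor, algorithm or elimination process. It compares the last factor of a word $v$ with that of $av$, where $a$ is a letter: the last factor stays the same if $av$ is not Nyldon, and it increases if $av$ is Nyldon. These two facts are consequences of \cite[Theorems 13 and 14]{CPS}. The ideas of determining the last factor first and of reading a word letter by letter from the right also come from \cite{CPS}, the latter from Algorithm~1, which is justified there once unicity is known. Our contribution is the observation that, when they are proved together with unicity, each of the two facts follows at once from the other one for a shorter word.

The paper is arranged as follows. Definitions are given in Section~\ref{sec:def}, and Section~\ref{sec:unicity} contains the whole proof of the main theorem. The remaining sections draw consequences from it. We treat suffixes and the standard factorization in Section~\ref{sec:suffixes}, the Lazard property in Section~\ref{sec:Lazard}, and Grinberg's first and third questions in Section~\ref{sec:conjugacy}. Finally, in Section~\ref{sec:orders}, we answer a question of Garg on other orders.

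\section{Preliminaries}
\label{sec:def}

Let $A$ be a totally ordered finite alphabet with at least two letters. We write $A^*$ for the set of finite words over $A$, $\varepsilon$ for the empty word, $A^+$ for $A^*\setminus\{\varepsilon\}$, and $A^{\le n}$ for the set of words $w$ of length $|w|\le n$. In the \emph{lexicographic order}, $u<_{\lex}v$ means that $u$ is a proper prefix of $v$, or that $u$ has the smaller letter at the first position where the two words differ. In particular, $\varepsilon$ is the least word. For other standard terminology, see \cite{Lothaire}.

\begin{definition}
The set $\Nyl$ of \emph{Nyldon words} is defined by recursion on the length: a word $w\in A^+$ is Nyldon if and only if it cannot be written as $n_1\cdots n_k$ with $k\ge2$, $n_1,\ldots,n_k\in\Nyl$ and $n_1\le_{\lex}\cdots\le_{\lex}n_k$. A \emph{Nyldon factorization} of a word $w\in A^*$ is a lexicographically nondecreasing sequence $(n_1,\ldots,n_k)$ of Nyldon words, with $k\ge0$, whose product is $w$.
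\end{definition}

Thus letters are Nyldon. The only Nyldon factorization of $\varepsilon$ is the empty sequence, and the only Nyldon factorization of a Nyldon word $w$ is $(w)$. Any other word has at least one Nyldon factorization, and each of its Nyldon factorizations has at least two factors.

\section{Unicity of the Nyldon factorization}
\label{sec:unicity}

The first sentence of the following statement is the main theorem of \cite{CPS}. The second one strengthens the induction hypothesis.

\begin{theorem}
\label{thm:main}
Each word $w\in A^*$ has exactly one Nyldon factorization. Moreover, if $\lambda(w)$ denotes its last factor, with $\lambda(\varepsilon)=\varepsilon$, then the following holds whenever $w=av$ with $a\in A$ and $v\in A^*$.
\begin{itemize}
\item[(i)] If $w$ is not Nyldon, then $\lambda(v)=\lambda(w)$.
\item[(ii)] If $w$ is Nyldon, then $\lambda(v)<_{\lex}w$.
\end{itemize}
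\end{theorem}

\begin{proof}
Everything is clear for $|w|\le1$. Let $w=av$ with $|w|\ge2$, and assume the whole statement for all shorter words.

Suppose that $w$ is not Nyldon. Take any Nyldon factorization $(n_1,\ldots,n_k)$ of $w$, so that $k\ge2$, and write $n_1=ax$. By (ii) applied to $n_1$, we have
\[
	\lambda(x)<_{\lex}n_1\le_{\lex}n_2.
\]
Hence the Nyldon factorization of $x$, followed by $n_2,\ldots,n_k$, is the Nyldon factorization of $v$, and $n_k=\lambda(v)$. So $w$ determines $n_k$. It also determines $(n_1,\ldots,n_{k-1})$, which is the Nyldon factorization of the remaining shorter word. This proves unicity and (i).

Suppose that $w$ is Nyldon. Unicity holds by definition. Write $v=xs$ with $s=\lambda(v)$. Then
\[
	\lambda(x)\le_{\lex}s<_{\lex}\lambda(ax).
\]
The first inequality holds because the Nyldon factorization of $v$ is that of $x$ followed by $s$. If the second one failed, then appending $s$ to the Nyldon factorization of $ax$ would show that $w$ is not Nyldon. Thus $\lambda(x)\ne\lambda(ax)$, and (i) applied to $ax$ shows that $ax$ is Nyldon. Therefore $s<_{\lex}\lambda(ax)=ax<_{\lex}axs=w$, which is (ii).
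\end{proof}

\begin{example}
Let $A=\{\mathtt{0},\mathtt{1}\}$ with $\mathtt{0}<\mathtt{1}$. Table~\ref{table:suffixes} follows $\lambda$ along the suffixes of the Nyldon word $\mathtt{101100}$. For this word, the last paragraph of the proof has $a=\mathtt{1}$, $x=\mathtt{01}$ and $s=\mathtt{100}$, and the displayed inequalities read $\mathtt{1}\le_{\lex}\mathtt{100}<_{\lex}\mathtt{101}$.
\end{example}

\begin{table}[ht]
\[
\begin{array}{r|l|l}
w & \text{Nyldon factorization} & \lambda(w)\\
\hline
\mathtt{0}      & (\mathtt{0})       & \mathtt{0}\\
\mathtt{00}     & (\mathtt{0,0})     & \mathtt{0}\\
\mathtt{100}    & (\mathtt{100})     & \mathtt{100}\\
\mathtt{1100}   & (\mathtt{1,100})   & \mathtt{100}\\
\mathtt{01100}  & (\mathtt{0,1,100}) & \mathtt{100}\\
\mathtt{101100} & (\mathtt{101100})  & \mathtt{101100}
\end{array}
\]
\caption{The last factor changes only at Nyldon words, where it increases.}
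\label{table:suffixes}
\end{table}

\section{Suffixes and standard factorization}
\label{sec:suffixes}

The two results on which the original proof rests \cite[Theorems 13 and 14]{CPS} can now be read off from Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:suffixes}
For $w\in A^+$, the word $\lambda(w)$ is the longest Nyldon suffix of $w$, and all other Nyldon suffixes of $w$ are lexicographically smaller than $\lambda(w)$.
\end{corollary}

\begin{proof}
We use induction on $|w|$, the case of a letter being clear. Let $w=av$ with $a\in A$ and $v\in A^+$. If $w$ is not Nyldon, then $w$ and $v$ have the same Nyldon suffixes, and $\lambda(w)=\lambda(v)$. If $w$ is Nyldon, then $\lambda(w)=w$, and any other Nyldon suffix $s$ is a suffix of $v$, so that $s\le_{\lex}\lambda(v)<_{\lex}w$.
\end{proof}

For $a\in A$ and $v\in A^*$, set $\rho(av)=\lambda(v)$. So $\rho(w)$ is empty if $w$ is a letter, and is the longest Nyldon proper suffix of $w$ otherwise. We obtain the standard factorization of \cite[Theorem 20]{CPS} in the form of the classical condition defining Hall sets \cite[Chapter 4]{Reutenauer}.

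\begin{corollary}
\label{cor:standard}
For $p\in A^+$ and $s\in\Nyl$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The word $ps$ is Nyldon and $\rho(ps)=s$.
\item[(b)] The word $p$ is Nyldon and $\rho(p)\le_{\lex}s<_{\lex}p$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $p=ax$ with $a\in A$. The last paragraph of the proof of Theorem~\ref{thm:main} shows that (a) implies (b). Assume (b). Since $\lambda(x)\le_{\lex}s$, we have $\rho(ps)=\lambda(xs)=s$. If $ps$ were not Nyldon, then Theorem~\ref{thm:main}(i) would give $\lambda(ps)=s$. The Nyldon factorization of $ps$ would then be $(p,s)$, contrary to $s<_{\lex}p$.
\end{proof}

\section{Lazard factorizations}
\label{sec:Lazard}

We keep the conventions of \cite{CPS} for Lazard sets.

\begin{definition}
Let $F\subseteq A^+$ be totally ordered by $\prec$. Given $n\ge1$, list the words of $F\cap A^{\le n}$ as $u_1\succ\cdots\succ u_k$, and put $Y_1=A$ and $Y_{i+1}=(Y_i\setminus\{u_i\})u_i^*$ for $1\le i<k$. We call $F$ a \emph{right Lazard set} if, for every $n\ge1$, we have $k\ge1$, $u_i\in Y_i$ for $1\le i\le k$, and $Y_k\cap A^{\le n}=\{u_k\}$.
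\end{definition}

In \cite{CPS}, the next theorem is deduced from Viennot's characterization of Lazard sets. We instead describe the sets $Y_i$ explicitly, following the classical passage from Hall sets to Lazard sets; see \cite{Viennot} and \cite[Theorem 4.18]{Reutenauer}.

\begin{theorem}
\label{thm:Lazard}
The set $\Nyl$, with $>_{\lex}$ in the role of $\prec$, is a right Lazard set.
\end{theorem}

\begin{proof}
Fix $n\ge1$, let $u_1<_{\lex}\cdots<_{\lex}u_k$ be the words of $U=\Nyl\cap A^{\le n}$, and put
\[
	Z_i=\{w\in U\colon \rho(w)<_{\lex}u_i\le_{\lex}w\}.
\]
By Theorem~\ref{thm:main}(ii), we have $u_i\in Z_i$ for all $i$, and hence $Z_k=\{u_k\}$. It is therefore enough to prove that $Y_i\cap A^{\le n}=Z_i$, which we do by induction on $i$. Note that $\rho(w)\in U\cup\{\varepsilon\}$ for all $w\in U$. In particular, $Z_1=\{w\in U\colon\rho(w)=\varepsilon\}=A$ and, for $i<k$,
\[
	Z_{i+1}=\{w\in U\colon \rho(w)\le_{\lex}u_i<_{\lex}w\}.
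\]
The words $w\in Z_{i+1}$ with $\rho(w)<_{\lex}u_i$ form the set $Z_i\setminus\{u_i\}$. By Corollary~\ref{cor:standard}, those with $\rho(w)=u_i$ are exactly the words $pu_i$ of length at most $n$ with $p\in Z_{i+1}$. Iterating this description, we get
\[
	Z_{i+1}=(Z_i\setminus\{u_i\})u_i^*\cap A^{\le n}=Y_{i+1}\cap A^{\le n}.\qedhere
\]
\end{proof}

\section{Counting and primitivity}
\label{sec:conjugacy}

The words $xy$ and $yx$ are called \emph{conjugate}, and a nonempty word is \emph{primitive} if it is not of the form $u^m$ with $m\ge2$. We use two elementary facts \cite[Chapter 1]{Lothaire}. Each nonempty word can be written in exactly one way as $u^m$ with $u$ primitive and $m\ge1$. A primitive word of length $d$ has exactly $d$ conjugates, all of them primitive.

We now answer Grinberg's other two questions without Sch\"utzenberger's theorem. The rotation used below is the one behind Melan\c{c}on's algorithm \cite{Melancon}, on which Garg \cite{Garg} also bases an elementary proof. That unicity determines the number of Nyldon words was observed by Grinberg; see \cite[Section 4]{CPS}.

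\begin{theorem}
\label{thm:conjugacy}
Each conjugacy class of primitive words contains exactly one Nyldon word, and there are no other Nyldon words. In particular, the number of Nyldon words of length $n$ is the number of primitive conjugacy classes of length $n$.
\end{theorem}

\begin{proof}
Let $w$ be primitive of length $n$, and let $u_i$ and $Y_i$, for $1\le i\le k$, be as in the proof of Theorem~\ref{thm:Lazard}. Since $w\in Y_1^+$, there is a largest $i\le k$ such that some conjugate $z$ of $w$ is a product of words of $Y_i$. Suppose that one of these words differs from $u_i$. Then $i<k$, and rotating the product so that this word comes first yields a conjugate of $w$ in $Y_{i+1}^+$, contrary to the choice of $i$. So $z=u_i^m$, and $m=1$ because $z$ is primitive. Thus every primitive class contains a Nyldon word.

Let $N_d$ be the number of Nyldon words of length $d$, let $P_d$ be the number of primitive classes of length $d$, and let $q=\#A$. It remains to check that $N_d=P_d$ for all $d$. Theorem~\ref{thm:main} gives the identity of formal power series
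\[
	\prod_{d\ge1}(1-t^d)^{-N_d}=\frac{1}{1-qt}.
\]
Taking logarithmic derivatives, we find $\sum_{d\mid n}dN_d=q^n$ for all $n\ge1$. Sorting the words of length $n$ by their primitive roots, we also find $\sum_{d\mid n}dP_d=q^n$. Hence $N_n=P_n$ by induction on $n$.
\end{proof}

\section{Other orders}
\label{sec:orders}

Garg \cite{Garg} runs Grinberg's recursion with a total order $\prec$ that is chosen along with the resulting set $G$. He proves unicity when $f\prec fg$ for all $f,g\in G$ with $fg\in G$, and calls such sets \emph{Nyldon-like}. At the end of \cite[Section 3]{Garg}, he asks whether unicity still holds, with an elementary proof, when $f\prec fg$ is replaced by $g\prec fg$. This requirement is weaker, since $f,g,fg\in G$ forces $g\prec f$. The proof of Theorem~\ref{thm:main} shows that the answer is yes.

\begin{proposition}
Let $G\subseteq A^+$ be totally ordered by $\prec$, and assume the following.
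\begin{itemize}
\item[(a)] A nonempty word lies in $G$ if and only if it cannot be written as $g_1\cdots g_k$ with $k\ge2$, $g_1,\ldots,g_k\in G$ and $g_1\preceq\cdots\preceq g_k$.
\item[(b)] If $f$, $g$ and $fg$ lie in $G$, then $g\prec fg$.
\end{itemize}
Then each word of $A^*$ is a $\prec$-nondecreasing product of words of $G$ in exactly one way.
\end{proposition}

\begin{proof}
Declare $\varepsilon$ to be smaller than every word of $G$, and read Theorem~\ref{thm:main} and its proof with $G$ and $\prec$ in place of $\Nyl$ and $<_{\lex}$. Only the last sentence of that proof uses a further property of the lexicographic order. At that point, the three words $ax$, $s$ and $w=axs$ are known to lie in $G$, so (b) gives the required inequality $s\prec w$.
\end{proof}

\end{document}
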